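\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\def\X{\mathcal{X}}
\def\T{\mathcal{T}}
\def\E{\mathcal{E}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}

\begin{document}

\title{A SHARP CONVERGENCE CRITERION FOR THE GREEDY ALGORITHM IN HIGH-DIMENSIONAL CONVEX PROBLEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Canc\`es, Ehrlacher and Leli\`evre proved that the greedy tensor product algorithm converges for strongly convex energies whose gradient is Lipschitz on bounded sets. We determine exactly which moduli of convexity and smoothness guarantee convergence in the tensor product of two Hilbert spaces. In particular, strong convexity can be dropped. The sufficient conditions extend to Banach spaces, and cover the parametric $p$-Laplacian and bilinear approximation in $L^p$ for $p\geq2$. Under the original assumptions, we obtain an algebraic rate in infinite dimension, with an exponent of the optimal order $\kappa^{-1/2}$ in the condition number $\kappa$. Finally, we show that for general dictionaries the algorithm can diverge in every $L^p$ with $1<p<\infty$, $p\neq2$.
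\end{abstract}

\section{Introduction}

Two problems motivate this work:
\begin{itemize}
\item the propagation of uncertainty in nonlinear models whose energy is degenerate, such as obstacle problems for the $p$-Laplacian;
\item the approximation of a function $f(t,x)$ by sums of products $r(t)s(x)$ in a non-Hilbertian norm.
\end{itemize}
Both amount to minimizing a convex functional $\E$ over a space $V$ of functions of $(t,x)$. The greedy algorithm, also known as the purely progressive Proper Generalized Decomposition, adds at each step the product $r(t)s(x)$ which lowers the energy most, and never modifies the earlier terms.

For quadratic energies, its convergence goes back to Jones \cite{Jones}; see \cite{LLM} for tensor products. Canc\`es, Ehrlacher and Leli\`evre \cite[Theorem 2.1]{CEL} proved convergence when $V$ is a Hilbert space, $\E$ is strongly convex and $\E'$ is Lipschitz on bounded sets. They also obtained a rate in finite dimension. Falc\'o and Nouy \cite{FN} extended the analysis to Banach spaces, and treated degenerate energies by adding steps which update the earlier terms. Relaxed or rescaled algorithms also converge under weaker assumptions \cite{GP,Tem25}, but they no longer produce a series expansion of the solution. Recently, Berasategui, Bern\'a and Falc\'o \cite{BBF} obtained rates for the unmodified algorithm with degenerate energies and H\"older gradients. They assume that the dictionary is norming, which fails for products in $V_t\otimes V_x$ when both factors are infinite-dimensional.

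When $\E(v)=\|f-v\|^p$, the method is the $X$-greedy algorithm of approximation theory. Livshits \cite{Liv} constructed a smooth Banach space in which it diverges, and weak convergence is known in some spaces \cite{DKSTW}. In $L^p$, Ganichev and Kalton \cite{GK} proved the convergence of the related dual greedy algorithm. For the $X$-greedy algorithm in $L^p$, convergence is recorded as an open question, both for arbitrary dictionaries \cite{DOSZ} and for the dictionary of products \cite[Chapter V]{Tem25}.

Our contributions are as follows:
\begin{itemize}
\item we prove convergence under either of two integral conditions on the moduli of $\E$. The first one strictly weakens the assumptions of \cite{CEL}. The second one requires no uniform convexity, and gives convergence for products in $L^p$, $2\le p<\infty$;
\item we prove that in $V_t\otimes V_x$ this criterion is necessary: if both integrals are finite, the algorithm fails for some energy with these moduli;
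\item under the assumptions of \cite{CEL}, we prove a dimension-independent algebraic rate, whose exponent is optimal up to an absolute factor;
\item we answer the question for arbitrary dictionaries in $L^p$ negatively, for all $p\in(1,\infty)\setminus\{2\}$.
\end{itemize}
The first integral condition and the exponent of the rate have analogues for the weak greedy algorithm with a quadratic energy, due to Temlyakov \cite{Tem00} and to Livshits and Temlyakov \cite{LT01,LT03}. There, the loss comes from an inexact choice of the new term. In our counterexamples, every step is the unique global minimizer.

Section 2 contains the criterion and its applications. Sufficiency is proved in Section 3 and necessity in Section 4. Section 5 deals with rates, and Section 6 with arbitrary dictionaries in $L^p$.

\section{Presentation of the problem and the convergence criterion}

\subsection{General setting}

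Let $V$ be a real Banach space, and let $\Sigma\subset V$ be stable under multiplication by real numbers. The main example is $\Sigma=\{r\otimes s\;|\;(r,s)\in V_t\times V_x\}$. For $g\in V^*$ we set
$$\|g\|_\Sigma=\sup\{\langle g,z\rangle\;|\;z\in\Sigma,\ \|z\|\le1\}.$$
We denote by $|\cdot|_1:V\to[0,\infty]$ the gauge of the closed convex hull of $\{z\in\Sigma\;|\;\|z\|\le1\}$. It is subadditive, $\|v\|\le|v|_1$ with equality on $\Sigma$, and $\langle g,v\rangle\le\|g\|_\Sigma|v|_1$ whenever $|v|_1<\infty$. In a tensor product $V_t\otimes V_x$ of Hilbert spaces, $\|\cdot\|_\Sigma$ is the operator norm and $|\cdot|_1$ is the nuclear norm.

For a Fr\'echet differentiable functional $\E:V\to\R$, we write
$$D_\E(w,v)=\E(w)-\E(v)-\langle\E'(v),w-v\rangle .$$
A \emph{pair of moduli} consists of a nondecreasing function $\alpha\ge0$ and a nonincreasing function $L>0$ on $(0,\infty)$, both constant on $[1,\infty)$, with $\alpha\le L$. The choice $\alpha=0$ is allowed.

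We keep the two assumptions of \cite{CEL} on $\Sigma$, and weaken those on $\E$:
\begin{description}
\item{$(A1)$} $\mathrm{Span}(\Sigma)$ is dense in $V$;
\item{$(A2)$} every bounded sequence in $\Sigma$ has a subsequence with a weak limit in $\Sigma$;
\item{$(B1)$} $\E$ is convex and Fr\'echet differentiable, and $S=\{v\;|\;\E(v)\le\E(0)\}$ is bounded;
\item{$(B2)$} for a pair of moduli $(\alpha,L)$, and all $v\ne w$ at distance at most $1$ from $S$,
\begin{equation}\label{moduli}
\tfrac12\alpha(\|w-v\|)\|w-v\|^2\le D_\E(w,v)\le\tfrac12L(\|w-v\|)\|w-v\|^2 .
\end{equation}
\end{description}
One half of our criterion uses a further property of $\Sigma$. We check in Section 2.2 that it holds in both spaces used for the applications in \cite{CEL}.
\begin{description}
\item{$(B3)$} There is a constant $C_\Sigma$ such that $|v|_1\le C_\Sigma\sqrt n\,\|v\|$ for every $n\geq1$ and every sum $v$ of $n$ elements of $\Sigma$.
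\end{description}
The algorithm reads
\begin{equation}\label{algo}
u_0=0,\qquad z_n\in\mathop{\mathrm{argmin}}_{z\in\Sigma}\E(u_{n-1}+z),\qquad u_n=u_{n-1}+z_n .
\end{equation}

\begin{thm}\label{main}
Assume $(A1)$, $(A2)$, $(B1)$, $(B2)$, and one of the two conditions
$$\text{\rm(i)}\ \int_0^1\sqrt{\frac{\alpha(r)}{L(r)}}\,\frac{dr}r=\infty,\qquad\qquad
\text{\rm(ii)}\ (B3)\text{ holds and }\int_0^1\frac{dr}{rL(r)}=\infty .$$
Then each problem in \eqref{algo} has a solution and, for any choice of solutions, $\E(u_n)\to\inf_V\E$. If $\alpha(r)>0$ for all $r>0$, which is automatic in case {\rm(i)}, then $\E$ has a unique minimizer $u$ and $\|u_n-u\|\to0$.
\end{thm}

No other pair of moduli guarantees convergence.

\begin{thm}\label{sharp}
Let $V_t$, $V_x$ be infinite-dimensional Hilbert spaces, $V=V_t\otimes V_x$ and $\Sigma=\{r\otimes s\}$. Let $(\alpha,L)$ be a pair of moduli for which both integrals in Theorem \ref{main} are finite. Then there is a strictly convex functional $\E$ such that:
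\begin{itemize}
\item $(B1)$ holds, and \eqref{moduli} holds on all of $V$ with moduli $(c\alpha,CL)$, where $c,C>0$ are absolute constants;
\item $\E$ has a minimizer $u$, which belongs to $\mathrm{Span}(\Sigma)$;
\item each problem in \eqref{algo} has exactly one solution, and $\lim_n\E(u_n)>\E(u)$.
\end{itemize}
\end{thm}

\begin{rem}
Theorem 2.1 of \cite{CEL} is case (i) with constant moduli. Take instead $L(r)=\log^\beta(e/r)$ for $r\le1$. In $V_t\otimes V_x$, convergence holds for all strongly convex energies with this smoothness if and only if $\beta\le2$. Convergence of the energy holds for all convex ones satisfying $(B1)$ if and only if $\beta\le1$. In particular, strong convexity together with a H\"older continuous gradient is not sufficient.
\end{rem}

\begin{rem}\label{three}
Case (i) applies to products of any number of factors. On the other hand, $(B3)$ fails for three infinite-dimensional Hilbert factors. Indeed, the tensor $v$ of $m\times m$ matrix multiplication has $\|v\|^2=m^3$ and $\|v\|_\Sigma=1$, so that $|v|_1\ge m^3$, while its rank is $O(m^{\log_27})$ \cite{Str}.
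\end{rem}

\subsection{Prototypical problems}

Recall that a Banach space $Y$ has type $2$ if $\mathbb E\|\sum_i\xi_iy_i\|^2\le C_Y^2\sum_i\|y_i\|^2$ for all finite families $(y_i)$, where the $\xi_i$ are independent uniform signs. Subspaces of $L^p$, $2\le p<\infty$, have type $2$ (see \cite{TJ}).

\begin{prop}\label{rank}
The set of products satisfies $(A1)$, $(A2)$ and $(B3)$ in the following spaces:
\begin{itemize}
\item[\rm(a)] the tensor product $V_t\otimes V_x$ of two Hilbert spaces;
\item[\rm(b)] $H^1(\T\times\X)$, with $V_t=H^1(\T)$, $V_x=H^1(\X)$, and $\T$, $\X$ bounded, open and convex;
\item[\rm(c)] $L^p(\T,\mu;Y)$, with $V_t=L^p(\T,\mu)$, $V_x=Y$, where $\mu$ is $\sigma$-finite, $2\le p<\infty$, and $Y$ is reflexive of type $2$.
\end{itemize}
\end{prop}

\begin{proof}
In cases (a) and (c), $(A1)$ is standard. For $(A2)$, normalize the first factors and extract weak limits of both factors. The products then converge against products of linear forms, which span a dense subspace of $V^*$. In case (b), both properties are proved in \cite[Section 2.2.2]{CEL}.

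Let $v$ be a sum of $n$ products. In case (a), the singular value decomposition gives $v=\sum_{k\le n}v_k$ with $v_k\in\Sigma$ and $\sum_k\|v_k\|^2=\|v\|^2$. Hence $(B3)$ holds with $C_\Sigma=1$. In case (b), take the singular value decomposition $v=\sum_k\sigma_kr_k\otimes s_k$ in $L^2$. Its factors are combinations of the original ones, so they lie in $H^1$, and
$$\|v\|_{H^1}^2=\sum_k\sigma_k^2\left(1+\|\nabla r_k\|_{L^2}^2+\|\nabla s_k\|_{L^2}^2\right)=\sum_k\|\sigma_kr_k\otimes s_k\|_{H^1}^2 .$$
We conclude in the same way.

In case (c), $v$ takes its values in a subspace $Y_0\subset Y$ of dimension at most $n$. By John's theorem (see \cite{TJ}), there are a scalar product $(\cdot|\cdot)$ on $Y_0$ with $(y|y)\le\|y\|_Y^2$, finitely many $y_i\in Y_0$ with $\|y_i\|_Y=1$, and weights $c_i>0$ with $\sum_ic_i=\dim Y_0$, such that $y=\sum_ic_i(y|y_i)y_i$ on $Y_0$. Define the random factors
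$$s=\sum_i\xi_i\sqrt{c_i}\,y_i,\qquad r(t)=(v(t)|s).$$
Then $\mathbb E[r\otimes s]=v$ and $\mathbb E\|s\|_Y^2\le C_Y^2n$. Khintchine's inequality gives
$$\mathbb E|r(t)|^p\le p^{p/2}\Big(\sum_ic_i(v(t)|y_i)^2\Big)^{p/2}\le p^{p/2}\|v(t)\|_Y^p .$$
Integrating in $t$ and using $p\geq2$, we get $|v|_1\le\mathbb E\left[\|r\|_{L^p}\|s\|_Y\right]\le C_Y\sqrt{pn}\,\|v\|$.
\end{proof}

Case (a) is the usual comparison of the nuclear and Frobenius norms of a matrix of rank $n$.

\subsubsection{Obstacle problems for the $p$-Laplacian with uncertainty}

Let $\mu$ be a probability measure on $\T$, let $\X$ be bounded, and let $V=L^p(\T,\mu;W_0^{1,p}(\X))$ with $2\le p<\infty$. Given $f\in V^*$, $g\in L^2(\mu\otimes dx)$, $\rho\ge0$ and a measurable coefficient $a$ between two positive constants, consider
$$\E(v)=\int_\T\int_\X\left(\frac ap|\nabla_xv|^p+\frac\rho2[g-v]_+^2\right)dx\,d\mu-\langle f,v\rangle .$$
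For vectors $\xi$, $\zeta$ we have the classical equivalence, with constants depending on $p$,
\begin{equation}\label{pw}
\tfrac1p|\xi+\zeta|^p-\tfrac1p|\xi|^p-|\xi|^{p-2}\xi\cdot\zeta\asymp(|\xi|+|\zeta|)^{p-2}|\zeta|^2 .
\end{equation}
Together with the H\"older and Poincar\'e inequalities, it gives $(B1)$ and $(B2)$, with $L$ constant and $\alpha(r)=c\min(r,1)^{p-2}$. By Theorem \ref{main}(ii), $(u_n)$ converges strongly to the solution. The case $p=2$, $a=1$ is the obstacle problem of \cite{CEL}.

\subsubsection{Bilinear approximation in $L^p$}

The same argument applies to $\E(v)=\|f-v\|^p$ on $L^p(\T\times\X)=L^p(\T;L^p(\X))$. Thus, for $2\le p<\infty$ and every $f\in L^p(\T\times\X)$, repeatedly subtracting a best approximation by one product gives a series $f=\sum_kr_k\otimes s_k$ which converges in $L^p$.

\section{Proof of Theorem \ref{main}}

Multiplying $\E$ by a constant, we assume that $L(1)=1$, so that $\alpha\le1\le L$. The function $\theta=\sqrt{\alpha/L}$ is nondecreasing and at most $1$.

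\subsection{Existence of the iterates and decrease of the energy}

By convexity, $\E$ is bounded below on the bounded set $S$, hence on $V$. If $u_{n-1}\in S$, problem \eqref{algo} has a minimizing sequence in $\Sigma\cap(S-u_{n-1})$. By $(A2)$ and weak lower semicontinuity, it has a solution, and $u_n\in S$. We set
$$\delta_n=\E(u_n)-\E(u_{n+1}),\qquad t_n=\|z_{n+1}\|,\qquad\varepsilon_n=\|\E'(u_n)\|_\Sigma .$$
Then $\delta_n\ge0$, $\sum_n\delta_n<\infty$, and $(t_n)$ is bounded.

\begin{lem}\label{step}
If $0<\eta\le\min(1,\varepsilon_n)$, then
\begin{equation}\label{dec}
\delta_n\ge\frac{\eta^2}2\left(\frac1{L(\eta^2)}-\eta\right)\qquad\text{and}\qquad
\delta_n\ge\frac{\eta\,t_n}2\left(\theta(\eta^2)-\sqrt\eta\right).
\end{equation}
\end{lem}

\begin{proof}
If $L(\eta^2)>1/\eta$, both right-hand sides are nonpositive. Otherwise $r=\eta/L(\eta^2)$ lies in $[\eta^2,1]$. Testing \eqref{algo} with elements of $\Sigma$ of norm $r$ gives
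\begin{equation}\label{dec1}
\delta_n\ge r\varepsilon_n-\frac{L(r)}2r^2\ge\frac{\eta^2}{2L(\eta^2)}\ge\frac{\eta^3}2 .
\end{equation}
This proves the first inequality, and the second one when $t_n\le\eta^2$. Suppose that $t_n>\eta^2$. Minimality along the line $\R z_{n+1}$ gives $\langle\E'(u_{n+1}),z_{n+1}\rangle=0$, so that
\begin{equation}\label{dec2}
\delta_n=D_\E(u_n,u_{n+1})\ge\tfrac12\alpha(t_n)t_n^2 .
\end{equation}
Since $\alpha(t_n)\ge\alpha(\eta^2)$, the geometric mean of \eqref{dec1} and \eqref{dec2} yields $\delta_n\ge\frac12\eta t_n\theta(\eta^2)$.
\end{proof}

\subsection{Proof of convergence}

Suppose that $\lim_n\E(u_n)>\inf\E$. By $(A1)$ and continuity, there are $v\in\mathrm{Span}(\Sigma)$ and $c>0$ such that, for all $n$,
\begin{equation}\label{gap}
c\le\E(u_n)-\E(v)\le\langle\E'(u_n),u_n-v\rangle\le\varepsilon_n|u_n-v|_1 .
\end{equation}

\emph{Case} (ii). Since $(u_n)$ is bounded, $(B3)$ and \eqref{gap} give $\varepsilon_n\ge\sqrt{b/n}$ for some $b\in(0,1]$ and all $n\ge1$. The first inequality in \eqref{dec} gives
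$$2\delta_n\ge\frac b{nL(b/n)}-\left(\frac bn\right)^{3/2}.$$
By monotonicity, $\sum_{n\geq1}\frac1{nL(b/n)}\ge\int_0^b\frac{dr}{rL(r)}=\infty$. This contradicts $\sum_n\delta_n<\infty$.

\emph{Case} (i). Let $B_n=\max(c,|v|_1)+\sum_{k<n}t_k$. By \eqref{gap}, $c/B_n\le\min(1,\varepsilon_n)$. Condition (i) provides arbitrarily small $\eta$ with $\theta(\eta^2)>\sqrt\eta$, and hence with $1/L(\eta^2)>\eta$. If $(B_n)$ were bounded, the first inequality in \eqref{dec} for one such $\eta$ would bound $\delta_n$ away from zero. Therefore $B_n\to\infty$.

The second inequality in \eqref{dec}, with $\eta=c/B_n$, gives
$$2\delta_n\ge c\,(B_{n+1}-B_n)\frac{\theta(c^2/B_n^2)}{B_n}-c^{3/2}\,\frac{B_{n+1}-B_n}{B_n^{3/2}} .$$
The last terms are summable, since $B_{n+1}/B_n$ is bounded and $B^{-3/2}$ is integrable at infinity. The function $B\mapsto\theta(c^2/B^2)/B$ is nonincreasing, so the first terms have a sum at least equal to
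$$c\int_{B_0}^\infty\theta(c^2/B^2)\frac{dB}B=\frac c2\int_0^{c^2/B_0^2}\theta(r)\frac{dr}r=\infty .$$
This is again a contradiction.

Thus $\E(u_n)\to\inf\E$. If $v,w\in S$ and $d=\|v-w\|>0$, then \eqref{moduli} applied at their midpoint gives
$$\tfrac14\alpha(d/2)d^2\le\E(v)+\E(w)-2\inf\E .$$
When $\alpha>0$, it follows that $(u_n)$ is a Cauchy sequence, and that its limit is the only minimizer.\qed

\section{Proof of Theorem \ref{sharp}}

In this section $V=V_t\otimes V_x$, and the symbols $\lesssim$, $\gtrsim$, $\asymp$ involve absolute constants only. We first prescribe the errors $x_n=u_n-u$, and then build an energy which forces the algorithm to follow them.

Let $(A_j)_{j\ge0}$ and $(\Lambda_j)_{j\ge0}$ satisfy
\begin{equation}\label{reg}
A_0=1\le\Lambda_0,\qquad A_j/\sqrt2\le A_{j+1}\le A_j,\qquad\Lambda_j\le\Lambda_{j+1}\le\sqrt2\Lambda_j .
\end{equation}
Let $\bar\alpha$ and $\bar L$ take the values $A_j$ and $\Lambda_j$ at $r_j=2^{-j/4}$, be affine between these points, and be constant on $[1,\infty)$. We set
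$$M_j=\left\lceil\sqrt{A_j\Lambda_j}\,\right\rceil,\qquad\theta_j=\frac{M_j}{\Lambda_j}\le\sqrt{\frac{A_j}{\Lambda_j}}+\frac1{\Lambda_j}\le2 .$$

\begin{prop}\label{constr}
There is a differentiable functional $\E$ on $V$, with a minimizer $u\in\mathrm{Span}(\Sigma)$, such that
$$\bar\alpha(\|h\|)\|h\|^2\lesssim D_\E(v+h,v)\lesssim\bar L(\|h\|)\|h\|^2\qquad(v\in V,\ h\neq0),$$
each problem in \eqref{algo} has exactly one solution, and for $n\ge1$
$$\E(u_n)-\E(u)=\frac12\|u_n-u\|^2\ge\frac12\exp\Big(-2\sum_{j\in I_n}\theta_j\Big),$$
where $I_n$ is a set of at most $\log_2(n+1)$ indices.
\end{prop}

\begin{proof}[Proof of Theorem \ref{sharp}]
Normalize $L(1)=1$. Put $\alpha_0=1$ and $\alpha_j=\alpha(r_j)$ for $j\ge1$, and define
$$A_0=\Lambda_0=1,\qquad A_j=\max(A_{j-1}/\sqrt2,\alpha_j),\qquad\Lambda_j=\min(\sqrt2\Lambda_{j-1},L(r_j)).$$
Then \eqref{reg} holds, $\bar\alpha\ge\alpha/\sqrt2$ and $\bar L\le\sqrt2L$. For each $j$ there are $i,l\le j$ with $A_j=2^{-(j-i)/2}\alpha_i$ and $\Lambda_j=2^{(j-l)/2}L(r_l)$. Keeping only the terms $m=\min(i,l)$ and $m=l$, we see by monotonicity that
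$$\theta_j\le\sum_{m\le j}2^{-(j-m)/4}\left(\sqrt{\frac{\alpha_m}{L(r_m)}}+\frac1{L(r_m)}\right).$$
The bracket is summable in $m$ because the two integrals are finite. Hence $\sum_j\theta_j<\infty$, and Proposition \ref{constr} gives the result.
\end{proof}

The rest of the section proves Proposition \ref{constr}.

\subsection{Construction of the iterates}

Choose orthonormal vectors $e_{j,i}\in V_x$, for $j\ge0$ and $0\le i<2^j$. The second index is always read modulo $2^j$. Choose also vectors $f_{j,i}\in V_t$, orthonormal for each fixed $j$, such that
$$f_{j,i}=(f_{j+1,i}+f_{j+1,i+2^j})/\sqrt2 .$$
One can take the normalized indicator functions of dyadic intervals in an isometric copy of $L^2(0,1)$.

Fix a large integer $J\ge6$. Let $R_{J-1}=1$ and, for $j\ge J$,
$$R_j=R_{j-1}e^{-\theta_j},\qquad b_j=2^{-j/2}R_j,\qquad\tau_j=b_j/M_j .$$
The quantities $A_j$, $\Lambda_j$, $M_j$, $R_j$, $b_j$, $\tau_j$ change by bounded factors from $j$ to $j+1$. Since $\sqrt{A_j\Lambda_j}\le M_j\le2\sqrt{\Lambda_j}$,
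\begin{equation}\label{scales}
A_j\tau_j^2\le b_j^2/\Lambda_j\le4\tau_j^2 .
\end{equation}
For $0\le i<2^j$ and $0\le k\le M_j$, let
$$y_{j,i}^k=2^{-j/2}R_{j-1}e^{-k/\Lambda_j}\;f_{j,i}\otimes\left(\cos\frac{k\pi}{2M_j}\,e_{j-1,i}+\sin\frac{k\pi}{2M_j}\,e_{j,i}\right).$$
Note that $\sum_iy_{j,i}^{M_j}=\sum_iy_{j+1,i}^0$.

\emph{Stage $j$} starts from $\sum_iy_{j,i}^0$ and consists of $M_j$ sweeps. The $k$-th sweep replaces $y_{j,i}^{k-1}$ by $y_{j,i}^k$ for $i=0,\dots,2^j-1$, one index at a time. Running the stages $J,J+1,\dots$ from $x_{-2}=\sum_iy_{J,i}^0$ defines a sequence $(x_n)_{n\ge-2}$, whose increments $z_n=x_n-x_{n-1}$ belong to $\Sigma$. The stage of $n$ is the one in which $z_n$ is added.

Below, $j$ and $j'$ always denote the stages of $n$ and $m$. We say that $m$ is \emph{near} $n$ if $|m-n|\le2^{j-5}$, and \emph{far} from $n$ otherwise. We add an index $\infty$, far from every other one and conversely, with stage $\infty$, $x_\infty=0$ and $b_\infty=0$.

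\begin{lem}\label{traj}
The following properties hold, with $n$ finite in {\rm(a)} and {\rm(b)}.
\begin{itemize}
\item[\rm(a)] $\|x_n\|\ge R_j$, $\|x_n\|_\Sigma\lesssim b_j$, and $\|x_{n-1}\|^2-\|x_n\|^2\ge2b_j^2/\Lambda_j$.
\item[\rm(b)] The products $z_l$ with $l$ near $n$ have norms $\asymp\tau_j$. Their first factors are pairwise orthogonal, and so are their second factors.
\item[\rm(c)] If $m$ is far from $n$, then $b_j+b_{j'}\lesssim\eta_J\|x_m-x_n\|$, where $\eta_J=\sqrt{\Lambda_0}\,2^{-J/4}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The vector $x_n$ is a sum of $2^j$ products with orthogonal first factors and norms in $[b_j,e^2b_j]$. The second factors are orthogonal within each of the two groups $i<2^{j-1}$ and $i\ge2^{j-1}$. This gives the first two bounds. The third follows from $e^{2/\Lambda_j}-1\ge2/\Lambda_j$.

(b) One step rotates a vector of norm $\asymp b_j$ by the angle $\pi/(2M_j)$ and multiplies it by $e^{-\theta_j/M_j}$. This gives the norms. There are at most $2^{j-2}$ steps near $n$, and they belong to the stages $j-1$, $j$, $j+1$. Their labels $i$ are consecutive modulo $2^{j-2}$, hence distinct modulo $2^{j-2}$. Both orthogonality statements follow.

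(c) Since $M_l2^{-l/2}\le2\eta_J$ for $l\ge J$, it suffices to prove that
$$\|x_m-x_n\|\gtrsim2^{j/2}\tau_j+2^{j'/2}\tau_{j'},$$
where a term of infinite stage is omitted. Let $W_l=V_t\otimes\mathrm{Span}_i(e_{l,i})$. These spaces are orthogonal, and $x_n\in W_{j-1}+W_j$. If $|j-j'|\ge2$ or one index is $\infty$, then $x_m\perp x_n$ and (a) concludes. If $j=j'$, the two sums differ in $\min(|m-n|,2^j)$ terms. The differences are orthogonal and have norms $\gtrsim\tau_j$.

Suppose finally that the stages are $l$ and $l+1$. Write $|m-n|=N_1+N_2$, where $N_1$ and $N_2$ count the intermediate steps in these two stages. The component of $x_m-x_n$ in $W_{l-1}$ has norm $\gtrsim\min(N_1,2^l)^{1/2}\tau_l$. Its component in $W_{l+1}$ has norm $\gtrsim\min(N_2,2^{l+1})^{1/2}\tau_{l+1}$. We conclude because $N_1+N_2>2^{j-5}$.
\end{proof}

\subsection{Choice of the gradients}

From now on $m,n\in\{0,1,\dots,\infty\}$. For finite $n$, let $Q_t$ be the orthogonal projection onto the span of the first factors of $z_{n-1}$ and $z_n$. Define $Q_x$ in the same way with the second factors. We set
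$$\Pi_n=(I-Q_t)\otimes(I-Q_x),\qquad g_n=\Pi_nx_n,\qquad g_\infty=0 .$$
The vector $g_n$ will be the gradient at $x_n$. Since $Q_t$ and $Q_x$ have rank two,
\begin{equation}\label{gx}
\|g_n-x_n\|\lesssim\|x_n\|_\Sigma\lesssim b_j .
\end{equation}
Let $\Delta_{mn}=\frac12\|x_m\|^2-\frac12\|x_n\|^2-\langle g_n,x_m-x_n\rangle$.

\begin{lem}\label{delta}
If $n$ is finite and $m\in\{n-1,n-2\}$, then $\Delta_{mn}\ge b_j^2/\Lambda_j$. For $J$ large, $\Delta_{mn}\gtrsim\|x_m-x_n\|^2$ in all other cases.
\end{lem}

\begin{proof}
If $m$ is far from $n$, write $\Delta_{mn}=\frac12\|x_m-x_n\|^2+\langle x_n-g_n,x_m-x_n\rangle$, and use \eqref{gx} and Lemma \ref{traj}(c).

Let $m$ be near $n$. The projection $\Pi_n$ annihilates $z_{n-1}$ and $z_n$, and fixes the other steps near $n$. For $m\in\{n-1,n-2\}$ we get $\Delta_{mn}=\frac12(\|x_m\|^2-\|x_n\|^2)$, and Lemma \ref{traj}(a) applies. For $m\ge n$ we get $\Delta_{mn}=\frac12\|x_m-x_n\|^2$. For $m<n-2$ we have $\langle g_n,x_m-x_n\rangle=\langle x_{n-2},x_m-x_{n-2}\rangle$, so that
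$$\Delta_{mn}\ge\tfrac12\|x_m-x_{n-2}\|^2\gtrsim\|x_m-x_n\|^2$$
by Lemma \ref{traj}(b).
\end{proof}

The next lemma will serve to exclude every competitor of $z_n$.

\begin{lem}\label{block}
For every finite $n$ and every $z\in\Sigma$, there is $h\in V$ such that $\langle g_n+h,z\rangle\ge0$ and
\begin{equation}\label{adm}
\|h\|\le C_1b_j,\quad\|h\|^2\le-C_1\Lambda_j\langle h,z_n\rangle,\quad\langle h,x_m-x_{n-1}\rangle\le0\ \text{ for $m$ near $n$},
\end{equation}
where $C_1$ is an absolute constant.
\end{lem}

\begin{proof}
We may assume that $z=r\otimes s$ with $\|r\|=\|s\|=1$. Write $r=r'+r''$ and $s=s'+s''$, with $r'=Q_tr$ and $s'=Q_xs$. Put
$$w=r'\otimes s''+r''\otimes s',\quad a=\|r'\|\|s'\|,\quad\omega=\|r''\|\|s''\|,\quad\nu=1-a^2=\|w\|^2+\omega^2 .$$
Then $2a\omega\le\|w\|^2$. The Cauchy--Schwarz inequality gives $a+\omega\le1$, so that $\omega\le\nu$. Let $\Gamma\ge1$ be an absolute bound for the ratios of the norms of the steps near $n$, and set
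$$\mu=\Gamma\omega+\frac\nu2,\qquad h_0=(1+\Gamma)w+r''\otimes s''+\mu\left(\frac{z_{n-1}}{\|z_{n-1}\|}-\frac{z_n}{\|z_n\|}\right).$$
The last bracket has operator norm $1$, and its scalar product with $z$ only involves $r'\otimes s'$. Hence
$$\langle h_0,z\rangle\ge(1+\Gamma)\|w\|^2+\omega^2-\mu a\ge\nu/2\ge\omega/2 .$$
Also $|\langle g_n,z\rangle|=|\langle x_n,r''\otimes s''\rangle|\le C_0b_j\omega$, with $C_0$ absolute. Thus $h=2C_0b_jh_0$ satisfies $\langle g_n+h,z\rangle\ge0$.

We have $\|h\|^2\lesssim\nu b_j^2$ and $-\langle h,z_n\rangle\gtrsim\nu b_j^2/M_j\gtrsim\nu b_j^2/\Lambda_j$. This gives the first two bounds in \eqref{adm}. For the third, note that $w$ is orthogonal to all steps near $n$. By Lemma \ref{traj}(b), a sum of distinct such steps has operator norm at most $\tau$, the largest of their norms. Therefore
$$\langle h_0,x_m-x_{n-1}\rangle\le
\begin{cases}\omega\tau-\mu\|z_n\|&\text{if }m\ge n,\\ \omega\tau-\mu\|z_{n-1}\|&\text{if }m\le n-2.\end{cases}$$
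Both bounds are nonpositive since $\mu\ge\Gamma\omega$.
\end{proof}

\subsection{Construction of the energy}

We begin with a uniformly convex term which is almost flat along the steps.

\begin{lem}\label{phi}
There is a functional $\Phi$ on $V$ with $\Phi(0)=0$, $\Phi'(0)=0$ and a $1$-Lipschitz gradient, such that $D_\Phi(v+h,v)\gtrsim\bar\alpha(\|h\|)\|h\|^2$ for all $v$ and $h\ne0$, and
$$D_\Phi(x_m,x_n)\lesssim b_j^2/\Lambda_j\qquad\text{for $n$ finite and }m\in\{n-1,n-2\}.$$
\end{lem}

\begin{proof}
The function $\bar\alpha$ is nondecreasing, $\bar\alpha\le1$ and $\bar\alpha(2r)\le4\bar\alpha(r)$. Let $\psi''=\bar\alpha$, $\psi(0)=\psi'(0)=0$, and $\Psi(v)=\psi(\|v\|)$. At a point of norm $r>0$, the Hessian of $\Psi$ has the eigenvalues $\psi''(r)$ and $\psi'(r)/r$, which lie in $[\bar\alpha(r)/8,\bar\alpha(r)]$. We have $\|v+th\|\ge\|h\|/8$ for $t$ outside an interval of length $1/4$. Taylor's formula therefore gives $D_\Psi(v+h,v)\gtrsim\bar\alpha(\|h\|)\|h\|^2$.

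The vectors $\varphi_{l,i}=f_{l+1,i}\otimes e_{l,i}$, for $l\geq0$ and $0\le i<2^{l+1}$, are orthonormal. For each $l$, divide the indices $i$ into blocks of $2^{\lfloor l/2\rfloor}$ consecutive integers. Let $P$ be the orthogonal projection onto the closed span of the sums of the $\varphi_{l,i}$ over the blocks, and set
$$\Phi(v)=\tfrac12\|Pv\|^2+\Psi(v-Pv).$$
Its gradient is $1$-Lipschitz. The lower bound on $D_\Phi$ holds because $Ph$ or $h-Ph$ has norm at least $\|h\|/2$.

Observe that $f_{j,i}\otimes e_{j-1,i}=\varphi_{j-1,i}$ and $f_{j,i}\otimes e_{j,i}=(\varphi_{j,i}+\varphi_{j,i+2^j})/\sqrt2$. The coordinates of $x_n$ in the system $(\varphi_{l,i})$ are thus $O(b_j)$, and they are constant on all blocks but at most four. The step $z_n$ has at most three nonzero coordinates. Consequently
$$\|x_n-Px_n\|\lesssim2^{j/4}b_j\le r_j,\qquad\|Pz_n\|^2\lesssim2^{-j/2}\tau_j^2\le A_j\tau_j^2 .$$
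The same bounds hold at the preceding indices. With the upper bound on the Hessian of $\Psi$, they give $D_\Phi(x_m,x_n)\lesssim A_j\tau_j^2$ for $m\in\{n-1,n-2\}$. We conclude by \eqref{scales}.
\end{proof}

The rest of the energy is a convex envelope. This way of interpolating values and gradients is due to Azagra, Le Gruyer and Mudarra \cite{ALM}; we use a different kernel at each stage. For constants $c\in(0,1)$ and $K\ge C_1$, set
$$G_m=\tfrac12\|x_m\|^2-c\Phi(x_m),\qquad\gamma_m=g_m-c\Phi'(x_m),$$
$$H_m(w)=\max_{\|q\|\le b_{j'}}\left(\langle q,w\rangle-\frac{\|q\|^2}{\Lambda_{j'}}\right),\qquad H_\infty=0,$$
$$F_m(x)=G_m+\langle\gamma_m,x-x_m\rangle+K\|x-x_m\|^2+KH_m(x-x_m).$$

\begin{lem}\label{support}
There are absolute constants $c$ and $K$ such that, for $J$ large, the following holds. If $n$ is finite and $h$ satisfies \eqref{adm}, then for all $m$ and all $x\in V$,
\begin{equation}\label{minor}
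G_n+\langle\gamma_n,x-x_n\rangle+\langle h,x-x_{n-1}\rangle\le F_m(x).
\end{equation}
The same is true for $n=\infty$ without the term in $h$.
\end{lem}

\begin{proof}
Write $\gamma_m-\gamma_n-h=q_1+q_2$ with $\|q_2\|\le Kb_{j'}$. Taking $q=-q_2/K$ in the definition of $H_m$, we find that the right-hand side of \eqref{minor} minus the left-hand side is at least
\begin{equation}\label{slack}
\Delta_{mn}-cD_\Phi(x_m,x_n)-\langle h,x_m-x_{n-1}\rangle-\frac{\|q_1\|^2}K-\frac{\|q_2\|^2}{K\Lambda_{j'}} ,
\end{equation}
the last term being absent if $q_2=0$. Let $d=\|x_m-x_n\|$. We have $D_\Phi(x_m,x_n)\le d^2/2$. By \eqref{gx}, the vector $\gamma_m-\gamma_n-h$ is the sum of a vector of norm at most $2d$ and a vector of norm $O(b_j+b_{j'})$. We apply Lemma \ref{delta} in four cases.
\begin{itemize}
\item If $m=n$, take $q_1=0$. Then \eqref{slack} is nonnegative by \eqref{adm}.
\item If $m\in\{n-1,n-2\}$, then $d\lesssim b_j$. Take $q_1=0$, so that $\|q_2\|\lesssim b_j$. By Lemma \ref{phi} and \eqref{adm}, \eqref{slack} is at least $\left(1-O(c+1/K)\right)b_j^2/\Lambda_j$.
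\item If $m$ is any other index near $n$, then $b_j^2/\Lambda_j\le4\tau_j^2\lesssim d^2$. Take $\|q_1\|\le2d$ and $\|q_2\|\lesssim b_j$. By \eqref{adm}, \eqref{slack} is at least $\Delta_{mn}-O(c+1/K)d^2$.
\item If $m$ is far from $n$, take $q_2=0$. By Lemma \ref{traj}(c), $\|q_1\|\lesssim d$ and $|\langle h,x_m-x_{n-1}\rangle|\lesssim\eta_Jd^2$. So \eqref{slack} is at least $\Delta_{mn}-O(c+1/K+\eta_J)d^2$.
\end{itemize}
If $c$, $1/K$ and $\eta_J$ are below an absolute constant, the constraint on $q_2$ holds and \eqref{slack} is nonnegative in each case.
\end{proof}

\begin{proof}[Proof of Proposition \ref{constr}]
Let $G$ be the largest convex function below $\inf_mF_m$. It lies above all the affine functions in \eqref{minor}. In particular $0\le G\le F_\infty$, so $G$ is continuous. Taking $h=0$ shows that $G(x_n)=G_n$.

The function $H_m$ is $b_{j'}$-Lipschitz. Its gradient at $w$ is the projection of $\Lambda_{j'}w/2$ onto a ball, so it is $\Lambda_{j'}/2$-Lipschitz. Hence, for all $m$,
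$$F_m(x+w)+F_m(x-w)-2F_m(x)\le K\Omega(\|w\|),\quad\Omega(r)=2r^2+\sup_{j\geq J}\min(\Lambda_jr^2,2b_jr).$$
Since $b_j\to0$, we have $\Omega(r)=o(r)$ as $r\to0$. Distinguishing the cases $r\le r_j$ and $r>r_j\ge b_j$, we also get $\Omega(r)\le4\bar L(r)r^2$. The convex function
$$x\mapsto\tfrac12\big(G(x+w)+G(x-w)-K\Omega(\|w\|)\big)$$
lies below every $F_m$, hence below $G$. It follows that $G$ is Fr\'echet differentiable and that $0\le D_G(x+w,x)\le K\Omega(\|w\|)$.

The functional $F=c\Phi+G$ therefore has the required moduli. Moreover $F\ge F(0)=0$ and $F(x_n)=\frac12\|x_n\|^2$. Let $n\ge1$ and $z\in\Sigma$, and take $h$ from Lemma \ref{block}. Using \eqref{minor} and $\langle g_n,z_n\rangle=0$, we obtain
$$F(x_{n-1}+z)\ge F(x_n)+\langle g_n+h,z\rangle+cD_\Phi(x_{n-1}+z,x_n)\ge F(x_n),$$
and the last inequality is strict unless $z=z_n$.

Set $\E(v)=F(x_0+v)$. Its minimizer is $u=-x_0$, and the only sequence satisfying \eqref{algo} is $u_n=x_n-x_0$. Finally $\|x_n\|\ge R_j=\exp(-\theta_J-\dots-\theta_j)$. This sum has at most $\log_2(n+1)$ terms, since $n+1\ge2^{j-1}$ when $j>J$.
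\end{proof}

\section{Rate of convergence in the infinite-dimensional case}

The exponential rate of \cite[Theorem 4.1]{CEL} deteriorates as the dimension grows. The following bounds do not depend on the dimension. Part (a) adapts the method used for quadratic energies in \cite{DT,Tem00}.

\begin{thm}\label{rate}
Assume $(A1)$, $(A2)$, $(B1)$ and $(B2)$ with constant moduli $\alpha\ge0$ and $L$. Assume that $\E$ has a minimizer $u$ with $|u|_1<\infty$.
\begin{itemize}
\item[\rm(a)] If $\alpha>0$ and $\kappa=L/\alpha$, then
$$\E(u_n)-\E(u)\le\frac L2|u|_1^2\,(n+1)^{-1/(1+4\sqrt\kappa)} .$$
\item[\rm(b)] If $(B3)$ holds, then $\E(u_n)-\E(u)=O(1/\log n)$, even for $\alpha=0$.
\end{itemize}
Conversely, there are absolute constants $C$ and $\kappa_0$ with the following property. For every $\kappa\ge\kappa_0$, on the space $V_t\otimes V_x$ of Theorem \ref{sharp}, there is an energy as in {\rm(a)} with $u\in\mathrm{Span}(\Sigma)$ and
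$$\E(u_n)-\E(u)\ge\tfrac12(n+1)^{-C/\sqrt\kappa}\qquad\text{for all }n\ge1 .$$
\end{thm}

\begin{proof}
We use the notation $\delta_n$, $t_n$, $\varepsilon_n$ of Section 3, and may assume that $a_n=\E(u_n)-\E(u)$ is positive at the indices considered. Let $z\in\Sigma$ be a unit vector with $\varepsilon=-\langle\E'(u_n),z\rangle>0$. By \eqref{moduli}, the ray $u_n+rz$ cannot leave $S$ at any $r<\varepsilon/L$, since just beyond that point the energy would still be below $\E(u_n)$. We can thus test with $r=\varepsilon/L$, which gives
\begin{equation}\label{desc}
\delta_n\ge\varepsilon_n^2/(2L).
\end{equation}

(a) Let $B_n=|u|_1+\sum_{k<n}t_k$ and $\beta=1/(2\sqrt\kappa)$. As in \eqref{gap}, $a_n\le\varepsilon_nB_n$. By \eqref{dec2} and \eqref{desc}, $\delta_n\ge\beta\varepsilon_nt_n$. Therefore
$$a_{n+1}\le a_n(1-\beta t_n/B_n)\le a_n(B_n/B_{n+1})^\beta .$$
Put $y_n=2a_n/(LB_0^2)$. Since $a_0\le\frac L2\|u\|^2$, we have $y_0\le1$, and so $y_n\le(B_0/B_n)^\beta$. With $q=1+4\sqrt\kappa$, \eqref{desc} now gives
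$$y_n-y_{n+1}\ge\tfrac14y_n^2(B_0/B_n)^2\ge\tfrac14y_n^{1+q}.$$
Hence $y_{n+1}^{-q}\ge y_n^{-q}+q/4\ge y_n^{-q}+1$, which proves (a).

(b) By $(B3)$, $a_n\le C'\varepsilon_n\sqrt{n+1}$ for some constant $C'$. Then \eqref{desc} gives $1/a_{n+1}\ge1/a_n+c'/(n+1)$ with $c'>0$.

For the converse, apply Proposition \ref{constr} with $A_j=1$ and $\Lambda_j=\kappa/\kappa_0$, where $\kappa_0$ is the ratio of the two implicit constants in that proposition. In this case $\theta_j\le2\sqrt{\kappa_0/\kappa}$.
\end{proof}

\begin{rem}
For a quadratic energy, the bound of \cite{DT} applied in the energy norm gives $\E(u_n)-\E(u)=O(n^{-1/3})$, whatever $\kappa$ is. The degradation of the exponent with the condition number is therefore a nonlinear effect.
\end{rem}

\section{Case of an arbitrary dictionary in $L^p$}

The next theorem shows that the $X$-greedy algorithm can diverge in $L^p$. For $p>2$, it also shows that $(B3)$ cannot be removed from Theorem \ref{main}(ii).

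\begin{thm}\label{lp}
Let $1<p<\infty$, $p\ne2$, and $V=L^p(0,1)$. There are a countable union of lines $\Sigma\subset V$ satisfying $(A1)$ and $(A2)$, and a function $f\in V$, such that for $\E(v)=\frac1p\|v-f\|^p$ each problem in \eqref{algo} has exactly one solution and $\inf_n\|u_n-f\|>0$.
\end{thm}

\begin{proof}
We work in the isometric space $L^p(\R\times(0,1))$. The first variable is denoted by $s$, and $(\rho_n)$ are the Rademacher functions of the second one. Constants may depend on $p$. Let $F(x)=\frac1p\|x\|^p$. The quantity $D_F$ is the integral of a nonnegative function, so it can be bounded below by integrating over any subset.

\emph{The iterates.} Let $h(s)=c_p[1-|s|]_+$ with $\int h^p=1$, and let $\beta_n=1/(n\log^2n)$. Define
$$\begin{array}{lll}
\chi=4^{-1/p}\,\mathbf 1_{\{1<|s|<3\}},&\eta_n=\beta_n^{1/p}&\text{if }p>2,\\[3pt]
\chi=h,&\eta_n=\sqrt{\beta_n/(p-1)}&\text{if }p<2 .
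\end{array}$$
With $h_n=h(\cdot-\log n)$ and $\chi_n=\chi(\cdot-\log n)$, put
$$\xi_n=h_n+\eta_n\rho_n\chi_n\qquad(n\ge N,\ N\text{ large}).$$
The function $\Gamma(\tau)=\int h(s)^{p-1}h(s+\tau)\,ds$ vanishes for $|\tau|\ge2$. It satisfies $0\le\Gamma\le\Gamma(0)=1$ and $|\Gamma'(\tau)|\le C|\tau|$. Averaging over the signs gives
$$\langle F'(\xi_n),\xi_k\rangle=m_n\Gamma\big(\log\tfrac nk\big)\quad(k\ne n),\qquad\|\xi_n\|^p=m_n+(1+o(1))\beta_n .$$
Here $m_n=1$ if $p>2$, and $m_n=\mathbb E(1+\eta_n\rho_n)^{p-1}=1+(\frac{p-2}2+o(1))\beta_n$ if $p<2$. Let
$$q_k=\frac{\langle F'(\xi_k),\xi_{k-1}\rangle}{\|\xi_k\|^p}=1-(1+o(1))\beta_k,\qquad w_k=q_k\xi_k-\xi_{k-1}\qquad(k>N).$$
Then $\langle F'(\xi_k),w_k\rangle=0$. Hence $q_{n+1}\xi_{n+1}$ is the unique minimizer of $F$ on the line $\xi_n+\R w_{n+1}$, and
\begin{equation}\label{gain}
F(\xi_n)-F(q_{n+1}\xi_{n+1})=(1+o(1))\beta_n .
\end{equation}

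\emph{The other directions.} We claim that, if $N$ is large, then for $n\ge N$ and $w=w_k$ with $k\ne n+1$,
\begin{equation}\label{others}
F(\xi_n+\lambda w)\ge F(\xi_n)-\beta_n/2\qquad\text{for all }\lambda\in\R .
\end{equation}
Write $F(\xi_n+\lambda w_k)-F(\xi_n)=\lambda\sigma+D(\lambda)$, with $\sigma=\langle F'(\xi_n),w_k\rangle$ and $D(\lambda)=D_F(\xi_n+\lambda w_k,\xi_n)$. Let $\tau=\log(n/k)$. If $k=n$ or $|\tau|\ge3$, then $\sigma=0$ and \eqref{others} holds. Otherwise $k\asymp n$, the indices $n$, $k$, $k-1$ are distinct, and
$$|\sigma|=m_n\left|q_k\Gamma(\tau)-\Gamma\big(\tau+\log\tfrac k{k-1}\big)\right|\le(1+o(1))\beta_k+C\frac{|\tau|}n .$$
All the estimates below are uniform in $k$.

Suppose first that $\log^{-3}n\le|\tau|<3$. Then $\sigma=O(1/n)$. If $p>2$, \eqref{pw} gives
$$D(\lambda)\ge c\lambda^2\eta_k^2\int h_n^{p-2}\chi_k^2\ge c'\lambda^2\eta_n^2|\tau|^{p-1}.$$
If $p<2$, we integrate over the set where $h_n$ vanishes and average over $\rho_k$, which gives
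$$D(\lambda)\ge c|\lambda|^p\eta_k^p\int_{\{h_n=0\}}h_k^p\ge c'|\lambda|^p\eta_n^p|\tau|^{p+1}.$$
Optimizing in $\lambda$, the decrease of $F$ is at most $n^{-\gamma}$ times a power of $\log n$. Here $\gamma=2-2/p$ if $p>2$, and $\gamma=p/(2p-2)$ if $p<2$. In both cases $\gamma>1$, so \eqref{others} holds.

Suppose now that $|\tau|<\log^{-3}n$. Then $|\sigma|\le(1+o(1))\beta_n$. Let us show that
\begin{equation}\label{quad}
D(\lambda)\ge(1-o(1))\lambda^2\beta_n\qquad\text{for }|\lambda|\le2 .
\end{equation}
If $p>2$, integrate over the set where $\chi_n\chi_k\chi_{k-1}\ne0$. It has measure $4-o(1)$, and $h_n$, $h_k$, $h_{k-1}$ vanish on it. The numbers $a=q_k\eta_k/\eta_n$ and $b=\eta_{k-1}/\eta_n$ tend to $1$, and Jensen's inequality gives
$$D(\lambda)\ge(1-o(1))\frac{\beta_n}p\left(\mathbb E|\rho_n+\lambda a\rho_k-\lambda b\rho_{k-1}|^p-1\right)\ge(1-o(1))\beta_n\lambda^2\,\frac{a^2+b^2}2 .$$
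If $p<2$, integrate over $\{h_n\ge1/\log n\}$. On this set, uniformly, $\xi_n=(1+o(1))h_n$ and $w_k=\eta_nh_n(\rho_k-\rho_{k-1}+o(1))$. By Taylor's formula the integrand is $(\frac{p-1}2+o(1))h_n^{p-2}\lambda^2w_k^2$, and \eqref{quad} follows.

By \eqref{quad}, the convex function $\lambda\sigma+D(\lambda)$ is at least $-(\frac14+o(1))\beta_n$ on $[-2,2]$. It vanishes at $0$ and is positive at $\pm2$, so it is positive outside this interval. This proves \eqref{others}.

\emph{Completion of the dictionary.} Let $\zeta$ be a unit vector supported in $\{s<0\}$, where all the $\xi_n$ vanish. Let $(\phi_i)_{i\geq1}$ be a sequence of functions with bounded supports which is dense in the unit ball. For $0<c_i\le2^{-i}$, integrating separately over $s<0$ and $s>0$ gives
$$F\big(\xi_n+\lambda(\zeta+c_i\phi_i)\big)\ge F(\xi_n)+\lambda c_i\langle F'(\xi_n),\phi_i\rangle+\tfrac1p|\lambda/2|^p .$$
For fixed $i$, the middle term vanishes for all but finitely many $n$. We can therefore choose $c_i$ so small that $w=\zeta+c_i\phi_i$ satisfies \eqref{others} for all $n\ge N$. The vector $w=\zeta$ satisfies it too.

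Let $\Sigma$ be the union of the lines spanned by $\zeta$, by the $\zeta+c_i\phi_i$ and by the $w_k$. Then $(A1)$ holds. So does $(A2)$, because $\zeta+c_i\phi_i\to\zeta$, and $w_k/\|w_k\|\to0$ weakly as the supports escape to infinity.

Take $f=-\xi_N$. By \eqref{gain}, \eqref{others} and homogeneity, the only sequence satisfying \eqref{algo} is given by
$$u_n-f=q_{N+1}\cdots q_{N+n}\,\xi_{N+n}.$$
Since $\sum_k\beta_k<\infty$ and $\|\xi_k\|\to1$, its norm is bounded away from zero.
\end{proof}

\section{Conclusion}

In the tensor product of two infinite-dimensional Hilbert spaces, the greedy algorithm minimizes every coercive convex energy with moduli proportional to $(\alpha,L)$ if and only if
$$\int_0^1\left(\sqrt{\frac{\alpha(r)}{L(r)}}+\frac1{L(r)}\right)\frac{dr}r=\infty .$$
The second term comes from the tensor structure. In $L^p$ with $p>2$, this structure makes the algorithm converge for products, although it diverges for other dictionaries.

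Several questions are not settled here. We do not know whether the algorithm converges for products in $L^p$ when $1<p<2$, nor whether case (ii) of Theorem \ref{main} has a substitute for three or more factors (see Remark \ref{three}). The exponent in Theorem \ref{rate} is determined only up to an absolute factor. Finally, our results concern global minimizers in \eqref{algo}, and we have not extended them to the local minimizers considered in \cite[Section 5]{CEL}.

\end{document}
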